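\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}

\title{On the sharp trade-off between the algebraic\\ connectivities of a graph and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ and $\bar\mu$ be the algebraic connectivities of a graph on $n$ vertices and of its complement. We prove that if both are less than $1$, then
\[
(\mu-\bar\mu)^2+(1-\mu)(1-\bar\mu)(n-1-\mu)(n-1-\bar\mu)\le 1,
\]
and we find all cases of equality. This inequality was conjectured by Barrett, Evans, Hall and Kempton. It contains the Laplacian spread inequality $\mu+\bar\mu\ge1$ and the sharp lower bound for $\max\{\mu,\bar\mu\}$. We also prove their conjectures on eccentricities and on weighted graphs, and for weighted graphs we determine all attainable pairs $(\mu,\bar\mu)$. Finally, among connected graphs with connected complement, the least value of the larger of the two normalized Laplacian spectral gaps is shown to be $(54^{1/4}+o(1))n^{-3/4}$. This leads to a proof of a conjecture of Faught, Kempton and Knudson for large $n$.
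\end{abstract}

{\it AMS Classification:} 05C50, 05C81

{\it Keywords:} Algebraic connectivity, Nordhaus--Gaddum type inequalities, Laplacian spread, Normalized Laplacian

\section{Introduction}

Let $0=\mu_1(G)\le\dots\le\mu_n(G)$ be the Laplacian eigenvalues of a simple graph $G$ of order $n$. We write $\mu=\mu(G):=\mu_2(G)$ for its algebraic connectivity and $\bar\mu=\mu(\bar G)=n-\mu_n(G)$ for that of its complement. At least one of $G$ and $\bar G$ is connected, and the quantitative question behind this fact is how small $\mu$ and $\bar\mu$ can be together.

The Laplacian spread conjecture \cite{ZSH,YL} stated that $\mu+\bar\mu\ge1$. It was proved by Einollahzadeh and Karkhaneei \cite{EK}, and other proofs appear in \cite{Af,LJ}. In \cite{EK}, the bound $\max\{\mu,\bar\mu\}\ge\frac25$ of \cite{AAMM} was also improved to $1-O(n^{-1/3})$. Barrett, Evans, Hall and Kempton \cite{BEHK} then proposed several stronger statements, two of which have recently been settled. Chen, Guo and Wang \cite{CGW} found the minimum of $\mu+\bar\mu$ when both graphs are connected. Bueno and P\'erez \cite{BP} showed that the minimum of $\max\{\mu,\bar\mu\}$ for $n\ge4$ is $\tau_n:=\frac12\big(n-\sqrt{n^2-4n+8}\big)$.

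Each of these results minimizes one function of the pair $(\mu,\bar\mu)$. The following conjecture of \cite[Section 4]{BEHK} says how much one coordinate must grow when the other decreases.

\paragraph{Conjecture.} If $\mu<1$ and $\bar\mu<1$, then
\[
\mu\bar\mu\,(2-\mu\bar\mu)\ge n(1-\mu)(1-\bar\mu)(n-2-\mu-\bar\mu).
\]

On expanding both sides, one sees that this is the same as
\begin{equation}\label{eq:main}
(\mu-\bar\mu)^2+(1-\mu)(1-\bar\mu)(n-1-\mu)(n-1-\bar\mu)\le 1 .
\end{equation}
Our main result, Theorem \ref{thm:main}, proves the conjecture for every $n$ and determines the extremal graphs. It implies both $\mu+\bar\mu\ge1$ and $\max\{\mu,\bar\mu\}\ge\tau_n$. Away from the diagonal it is stronger by an order of magnitude: for fixed $\varepsilon>0$, the condition $\mu\le1-\varepsilon$ forces $\bar\mu\ge1-O(n^{-2})$, whereas $1-\tau_n\sim 1/n$.

The proof runs as follows. Take Fiedler vectors of $G$ and $\bar G$. The four vertices at which they are largest and smallest induce a path. Summing the eigenvalue equations around each of these vertices gives an inequality involving the vertices at distance at least $3$ from it. Such vertices allow the algebraic connectivity of one graph to be small, but they create extra paths of length $2$ in the other graph. Keeping track of both effects, we obtain two linear inequalities in two integers, and eliminating the integers gives \eqref{eq:main}. No machine computation is needed.

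We also prove two further conjectures of \cite{BEHK}. One bounds $\mu$ by the number of vertices of eccentricity at least $3$ (Theorem \ref{thm:ecc}). The other is the last inequality in the following complete description (Theorem \ref{thm:weighted}).

\paragraph{Theorem.} For $n\ge3$, the pairs $(\mu,\bar\mu)$ of graphs with edge weights in $[0,1]$ are exactly the solutions of
\[
\mu,\bar\mu\ge0,\qquad \mu+\bar\mu\le n,\qquad \mu+\bar\mu-\frac{2\mu\bar\mu}{n}\ge1 .
\]

The same question has been asked for the spectral gap $\lambda(G)$ of the normalized Laplacian. Faught, Kempton and Knudson \cite{FKK} proved a lower bound of order $n^{-2}$ for $\max\{\lambda(G),\lambda(\bar G)\}$ and conjectured the bound $2/(n-1)$. Kim and Madras \cite{KM} proved a bound of order $n^{-1}$. They also gave examples, with both graphs connected, in which the maximum is $O(n^{-3/4})$. In Theorem \ref{thm:norm} we show that $n^{-3/4}$ is the true order when both graphs are connected, find the constant, and prove the conjecture of \cite{FKK} for large $n$. We do not settle that conjecture for small $n$.

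Section 2 fixes the notation and recalls three known facts. The four theorems are proved in Section 3.

\section{Preliminaries and notations}

The graph $G$ has vertex set $V$, with $|V|=n\ge2$, degrees $d_i$, diagonal degree matrix $D$ and Laplacian $L=L(G)$. Adjacency in $G$ is written $i\sim j$. The open and closed neighborhoods of $v$ in $G$ are $N(v)$ and $N[v]$, and $N_2(v)$ is the set of vertices at distance exactly $2$ from $v$. We put $c_{ij}=|N(i)\cap N(j)|$. Two vertices are \emph{far} in $G$ if their distance is at least $3$, possibly infinite. The set of vertices far from $v$ is $F_G(v)$.

For $x\in\R^V$ and $S\subseteq V$, let $x(S)=\sum_{i\in S}x_i$. A \emph{Fiedler vector} is a nonzero $x$ with $Lx=\mu x$ and $x(V)=0$. Since the edges inside $S$ cancel, every $x$ satisfies
\begin{equation}\label{eq:flux}
\sum_{i\in S}(Lx)_i=\sum_{i\in S,\ j\notin S,\ i\sim j}(x_i-x_j).
\end{equation}

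For connected $G$, the second smallest eigenvalue of the normalized Laplacian is
\begin{equation}\label{eq:var}
\lambda(G)=\min_{f\text{ nonconstant}}\ \frac{f^TLf}{\min_{c\in\R}\sum_i d_i(f_i-c)^2},
\end{equation}
and there is a nonzero $x$ with $Lx=\lambda(G)Dx$ and $\sum_id_ix_i=0$. For disconnected $G$ we put $\lambda(G)=0$.

The first lemma is also used in \cite[Lemma 2.3]{BP}.

\begin{lemma}\label{lem:path}
Let $p,q$ be far in $G$, and let $a,b$ be far in $\bar G$. Then $G$ is connected, the four vertices are distinct, and they induce in $G$ one of the paths $p\,a\,b\,q$ and $p\,b\,a\,q$.
\end{lemma}

\begin{proof}
We have $a\sim b$, and every vertex has a neighbor in $\{a,b\}$. So $G$ is connected. As $p$ and $q$ have no common neighbor, one of them is adjacent to $a$ but not to $b$, and the other to $b$ but not to $a$. Since $p\not\sim q$, neither of them equals $a$ or $b$.
\end{proof}

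The next two results are needed only for the normalized Laplacian.

\begin{lemma}[{\cite[Lemma 4]{EK}}]\label{lem:EK}
If $x,y\in\R^V$ and $x(V)=y(V)=0$, then $\sum_{i<j}(x_i-x_j)^2(y_i-y_j)^2\ge\|x\|^2\|y\|^2$.
\end{lemma}

\begin{lemma}[Brightwell and Winkler \cite{BW}]\label{lem:BW}
In a connected simple graph on $k$ vertices, the expected time for the simple random walk to go from one given vertex to another is at most $(\frac4{27}+o(1))k^3$, as $k\to\infty$.
\end{lemma}

\section{Main results}

\subsection{The pair of algebraic connectivities of a graph and its complement}

The extremal graphs are those found in \cite{BEHK}. A \emph{thick-stemmed dandelion} is obtained from the path $P_4$ by replacing one end vertex and one inner vertex by arbitrary graphs with at least one vertex each; consecutive classes are completely joined. A \emph{generalized bull} is obtained from $P_4$ by joining both inner vertices to all vertices of an arbitrary graph of order $n-4\ge0$. Both families are closed under complementation.

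\begin{theorem}\label{thm:main}
Every graph with $\mu<1$ and $\bar\mu<1$ has $n\ge4$ and satisfies \eqref{eq:main}. Equality holds if and only if the graph is a thick-stemmed dandelion or a generalized bull.
\end{theorem}

The basic tool is the following estimate. Part (a) is the argument of \cite[Lemma 5]{EK}, and part (b) carries it one step further from the maximum.

\begin{lemma}\label{lem:local}
Suppose that $\mu<1$ and put $\xi=1-\mu$. Let $x$ be a Fiedler vector and let $x_p=P$ be its largest entry.
\begin{itemize}
\item[(a)] We have $\sum_{i\sim p}(P-x_i)=\mu P$. In particular, $x_i\ge\xi P>0$ for $i\in N[p]$.
\item[(b)] We have
\[
\xi\big(n-\mu-|F_G(p)|\big)P+\sum_{j\in N_2(p)}(c_{pj}-1)(P-x_j)\le -x(F_G(p)).
\]
If equality holds, then every $j\in N_2(p)$ is adjacent to every $i\in N(p)$ with $x_i<P$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $g_i=P-x_i\ge0$. Part (a) is the eigenvalue equation at $p$. It gives $x(N[p])=(|N[p]|-\mu)P$. By \eqref{eq:flux} and (a),
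\begin{align*}
\mu\,x(N[p])&=\sum_{j\in N_2(p)}\ \sum_{i\in N(p)\cap N(j)}(g_j-g_i)
\ \ge\sum_{j\in N_2(p)}(c_{pj}g_j-\mu P)\\
&=\sum_{j\in N_2(p)}(c_{pj}-1)g_j+\xi|N_2(p)|P-x(N_2(p)).
\end{align*}
The left side equals $x(N[p])-\xi(|N[p]|-\mu)P$. Since $N[p]$, $N_2(p)$ and $F_G(p)$ partition $V$, and $x(V)=0$, the inequality in (b) follows. Equality requires $\sum_{i\in N(p)\cap N(j)}g_i=\sum_{i\in N(p)}g_i$ for each $j\in N_2(p)$, which gives the last assertion.
\end{proof}

For the rest of this subsection we write
\begin{gather*}
m=n-2,\qquad \xi=1-\mu,\qquad \eta=1-\bar\mu,\\
\alpha=\xi(m+\xi),\qquad \beta=\eta(m+\eta),\qquad \Gamma=\alpha\beta+(\xi-\eta)^2-1 .
\end{gather*}
Thus \eqref{eq:main} says that $\Gamma\le0$. From $\alpha-\beta=(\xi-\eta)(m+\xi+\eta)$ we get the identity
\begin{equation}\label{eq:id}
m+\xi+\eta-\frac{m+2\xi}{1+\alpha}-\frac{m+2\eta}{1+\beta}
=\frac{(m+\xi+\eta)\,\Gamma}{(1+\alpha)(1+\beta)} .
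\end{equation}
Define two affine functions by
\begin{align*}
\ell(s,t)&=\alpha^2-1+(\alpha+\xi)s-(1+\alpha\xi)t,\\
\bar\ell(s,t)&=\beta^2-1+(\beta+\eta)t-(1+\beta\eta)s .
\end{align*}

\begin{lemma}\label{lem:alg}
Let $0<\xi,\eta<1$. Suppose that $\ell(s,t)\le0$ and $\bar\ell(s,t)\le0$ for some integers $s,t\ge0$ with $s+t\le n-4$. Then $\Gamma\le0$, and $\Gamma=0$ only if $\ell(s,t)=\bar\ell(s,t)=0$.
\end{lemma}

\begin{proof}
We assume $\Gamma\ge0$ and show that $\Gamma=\ell(s,t)=\bar\ell(s,t)=0$. By symmetry, let $\delta:=\xi-\eta\ge0$. Consider
\[
\Phi=\frac{\ell}{(1+\alpha)(1+\xi)}+\frac{\bar\ell}{(1+\beta)(1+\eta)} .
\]
Since $(\alpha+\xi)+(1+\alpha\xi)=(1+\alpha)(1+\xi)$, and likewise for $\beta,\eta$, the two variables have the same coefficient in $\Phi$. So $\Phi$ is an affine function of their sum. On the line $s+t=n-4$, substitution gives
\[
\frac{\ell(s,t)}{(1+\alpha)(1+\xi)}
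=s+\frac{\alpha\xi(2+\xi)+1-m}{(1+\alpha)(1+\xi)}
=s+1+\xi-\frac{m+2\xi}{1+\alpha},
\]
and similarly for $\bar\ell$. Hence, on this line, $\Phi$ equals the nonnegative number \eqref{eq:id}. If the given pair lies on the line, we are done.

Otherwise it suffices to show that $\alpha=\beta=1$, for then $\xi=\eta$, $\Gamma=0$ and $\ell=-\bar\ell$. If $s=t=0$, then $\beta\le\alpha\le1$ and $\delta\le\alpha-\beta$. So
\[
0\le\Gamma\le\alpha^2-1-\beta(\alpha-\beta),
\]
which forces $\alpha=\beta=1$.

Finally, let $0<s+t<n-4$, so that $m\ge4$. As $\Phi(s,t)\le0$ and $\Phi\ge0$ on the line above, we have $\Phi(0,0)\le0$. That is,
\[
(1+\eta)\alpha+(1+\xi)\beta\le2+\xi+\eta .
\]
With $\rho=(m+\xi+\eta)/(2+\xi+\eta)$, this inequality and the formula for $\alpha-\beta$ give
\[
0<\alpha\le1+\rho\delta(1+\xi),\qquad 0<\beta\le1-\rho\delta(1+\eta).
\]
Since $m\ge4$, we have $\rho>1$ and $\rho(1+\xi)(1+\eta)>2$. Therefore
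\[
0\le\Gamma\le\delta^2\big(1+\rho-\rho^2(1+\xi)(1+\eta)\big)\le\delta^2(1-\rho).
\]
So $\delta=\Gamma=0$, and again $\alpha=\beta=1$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}.}
Let $x$ and $y$ be Fiedler vectors of $G$ and $\bar G$. Let $x_p=P$ and $x_q=-Q$ be the largest and smallest entries of $x$, and let $y_a$ and $y_b$ be those of $y$. By Lemma \ref{lem:local}(a), applied to $\pm x$, the vector $x$ is positive on $N[p]$ and negative on $N[q]$. So $p,q$ are far in $G$. Likewise $a,b$ are far in $\bar G$. By Lemma \ref{lem:path}, $n\ge4$ and both graphs are connected, so $0<\xi,\eta<1$. Changing the sign of $y$ if necessary, we may assume that $p\,a\,b\,q$ is an induced path of $G$. Then $a\,q\,p\,b$ is an induced path of $\bar G$.

Define
\[
V_p=F_G(q),\qquad V_q=F_G(p),\qquad V_a=F_{\bar G}(b),\qquad V_b=F_{\bar G}(a).
\]
For $v\in\{p,q,a,b\}$ we have $v\in V_v$. Put $W_v=V_v\setminus\{v\}$, $k_v=|W_v|$, and
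\[
s=k_a+k_b,\qquad t=k_p+k_q .
\]
This setting has two symmetries:
\begin{align*}
\text{reflection:}&\quad (G,x,y,p,a,b,q)\mapsto(G,-x,-y,q,b,a,p),\\
\text{complementation:}&\quad (G,x,y,p,a,b,q)\mapsto(\bar G,y,-x,a,q,p,b).
\end{align*}
The first preserves $s$, $t$ and $\ell(s,t)$. The second exchanges $s$ with $t$, and $\ell(s,t)$ with $\bar\ell(s,t)$.

By Lemma \ref{lem:path},
\begin{equation}\label{eq:incl}
V_a\subseteq N(p)\cap N(b),\qquad V_b\subseteq N(q)\cap N(a).
\end{equation}
Hence $V_a\cap V_b=\emptyset$, and by complementation $V_p\cap V_q=\emptyset$. The same lemma shows that $V_a\cup V_b$ is disjoint from $V_p\cup V_q$. Therefore
\begin{equation}\label{eq:size}
s+t\le n-4,\qquad\text{and so}\qquad \alpha>\xi(s+t+2).
\end{equation}

\paragraph{Step 1 (the inequalities at $p$ and $q$).}
Let $e$ be the number of edges of $G$ between $W_a$ and $W_b$. For $j\in V_b$, put $e_j=|N(j)\cap W_a|\le k_a$. By \eqref{eq:incl}, we have $j\in N_2(p)$, $c_{pj}-1\ge e_j$, and $\sum_{j\in V_b}e_j=k_a+e$. Also $\sum_{j\in V_b}(Q+x_j)\le\mu Q$, by Lemma \ref{lem:local}(a) for $-x$. Thus
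\begin{align*}
\sum_{j\in V_b}(c_{pj}-1)(P-x_j)&\ge(k_a+e)(P+Q)-\sum_{j\in V_b}e_j(Q+x_j)\\
&\ge k_a(P+\xi Q)+e(P+Q).
\end{align*}
Insert this in Lemma \ref{lem:local}(b), and discard the nonnegative terms with $j\in N_2(p)\setminus V_b$. With $\sigma_q=-x(W_q)$ and $\sigma_p=x(W_p)$, the result and its reflection are
\begin{align}
(\alpha+k_a+e-\xi k_q)P&\le(1-e-\xi k_a)Q+\sigma_q,\label{eq:A}\\
(\alpha+k_b+e-\xi k_p)Q&\le(1-e-\xi k_b)P+\sigma_p.\label{eq:B}
\end{align}
The left sides are positive by \eqref{eq:size}. Clearly,
\begin{equation}\label{eq:triv}
\sigma_q\le k_qQ,\qquad \sigma_p\le k_pP .
\end{equation}

\paragraph{Step 2 ($W_p$ is completely joined to $W_q$).}
From \eqref{eq:size}--\eqref{eq:triv},
\[
(k_a+e)P<(k_q+1-e)Q,\qquad (k_b+e)Q<(k_p+1-e)P .
\]
Multiplying these gives the first of the inequalities
\begin{equation}\label{eq:prod}
k_ak_b<(k_p+1)(k_q+1),\qquad k_pk_q<(k_a+1)(k_b+1),
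\end{equation}
and complementation gives the second. If $e\ge1$, the same product gives $(k_a+1)(k_b+1)<k_pk_q$, contradicting \eqref{eq:prod}. So $e=0$. By complementation, no edge of $\bar G$ joins $W_p$ to $W_q$. In other words, these two sets are completely joined in $G$.

Now \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:triv} give
\[
(\alpha+k_a-\xi k_q)(\alpha+k_b-\xi k_p)-(1+k_q-\xi k_a)(1+k_p-\xi k_b)\le0 .
\]
On expanding the left side, this becomes
\begin{equation}\label{eq:l}
\ell(s,t)+(1-\xi^2)(k_ak_b-k_pk_q)\le0 .
\end{equation}

\paragraph{Step 3 (the case $k_pk_q+k_ak_b>0$).}
Here $s,t\ge1$, by \eqref{eq:prod}. We claim that
\begin{equation}\label{eq:claim}
\ell(s-1,t-1)=\ell(s,t)+\mu(1-\alpha)<0 .
\end{equation}
Complementation then gives $\bar\ell(s-1,t-1)<0$, and Lemma \ref{lem:alg} gives $\Gamma<0$.

If $k_pk_q=0$, then $k_ak_b\ge1$. So \eqref{eq:l} gives $\ell(s,t)\le-\mu(1+\xi)$, and \eqref{eq:claim} follows. For the rest of this step, let $k_p,k_q\ge1$.

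\paragraph{Step 3.1 (a better bound for $\sigma_q$).}
We show that, after a reflection if necessary, one of the following holds:
\[
\text{(i)}\ \ \sigma_q\le0;\qquad\qquad \text{(ii)}\ \ \sigma_q\le\mu P\ \text{ and }\ k_a\ge k_b .
\]
We may assume that $\sigma_p,\sigma_q>0$ and $k_a\ge k_b$. Let $S=\{i:x_i>0\}$. Then $W_q\setminus S\ne\emptyset$, and there is a vertex $i_0\in W_p\cap S$. For $i\in S$ put
\[
\phi_i=\sum_{j\in N(i)\setminus S}(x_i-x_j)\ge0 .
\]
Every $i\in S\setminus\{p\}$ has a neighbor outside $S$. For $i\in W_p$ this follows from Step 2. Any other such $i$ is not far from $q$, so it has a neighbor in $N[q]$. Thus $\phi_i\ge x_i$ on $S\setminus\{p\}$. Step 2 also gives
\[
\phi_{i_0}\ge x_{i_0}-x(W_q\setminus S)\ge x_{i_0}+\sigma_q .
\]
By \eqref{eq:flux},
\[
\mu\,x(S)=\sum_{i\in S}\phi_i\ge x(S\setminus\{p\})+\sigma_q .
\]
Since $\mu<1$, we get $\sigma_q\le\mu P$.

\paragraph{Step 3.2 (proof of the claim).}
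Put $\theta=0$ in case (i) and $\theta=\mu$ in case (ii). By \eqref{eq:A},
\[
(\alpha+k_a-\xi k_q-\theta)P\le(1-\xi k_a)Q .
\]
The left side is positive if $k_a\ge1$, so $1-\xi k_a>0$ in all cases. Combining this with \eqref{eq:B} and $\sigma_p\le k_pP$, we obtain
\begin{equation}\label{eq:better}
(\alpha+k_a-\xi k_q-\theta)(\alpha+k_b-\xi k_p)\le(1-\xi k_a)(1+k_p-\xi k_b).
\end{equation}
We also have $\xi k_b<1$. In case (ii) this follows from $k_b\le k_a$. In case (i), the left side of \eqref{eq:better} exceeds $\xi(1+k_p)k_b$ by \eqref{eq:size}, while the right side is at most $1+k_p$.

Expanding \eqref{eq:better} as we did for \eqref{eq:l} gives
\[
\ell(s,t)+(1-\xi^2)k_ak_b+\xi^2k_pk_q+k_q(1-\xi k_b)\le\theta(\alpha+k_b-\xi k_p).
\]
As $k_p,k_q\ge1$, it follows that
\[
\ell(s-1,t-1)<\big[\mu(1-\alpha)+\theta(\alpha+k_b)-\mu(1+\xi)k_ak_b\big]-(1-\xi k_b).
\]
The expression in square brackets is at most $\mu(1-\xi k_b)$. In case (i) this holds because $\alpha\ge\xi k_b$, and in case (ii) because $k_ak_b\ge k_b$. This proves \eqref{eq:claim}.

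\paragraph{Step 4 (the case $k_pk_q=k_ak_b=0$).}
By \eqref{eq:l} and complementation, $\ell(s,t)\le0$ and $\bar\ell(s,t)\le0$. So $\Gamma\le0$ by Lemma \ref{lem:alg}, and \eqref{eq:main} is proved.

Suppose that $\Gamma=0$. Then $\ell(s,t)=\bar\ell(s,t)=0$. Hence all the estimates of Step 1 are equalities, and so are their images under the symmetries. Let $R=V\setminus(V_p\cup V_a\cup V_b\cup V_q)$.

First let $R=\emptyset$. One of $V_p,V_q$ is a singleton, so all pairs in $V_p\times V_q$ are far in $G$. Likewise, all pairs in $V_a\times V_b$ are far in $\bar G$. By Lemma \ref{lem:path} and \eqref{eq:incl}, any four representatives of $V_p,V_a,V_b,V_q$ induce a path in this order. So $G$ is a thick-stemmed dandelion.

Now let $j\in R$. Since $x_b<0$, Lemma \ref{lem:local}(a) shows that $x_i<P$ for every $i\sim b$, and in particular for $i\in V_a$. If $j\not\sim p$, then $j\in N_2(p)$. In that case $j$ is adjacent to all of $V_a$, by the equality condition in Lemma \ref{lem:local}(b). Applying the symmetries, we get a cycle of implications
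\[
j\not\sim p\ \Rightarrow\ j\sim a\ \Rightarrow\ j\not\sim q\ \Rightarrow\ j\sim b\ \Rightarrow\ j\not\sim p .
\]
As $j$ is not a common neighbor of $p$ and $q$, all four statements hold. In particular $x_j<P$ and $c_{pj}\ge k_a+1$. The term $(c_{pj}-1)(P-x_j)$ was discarded in Step 1, so it vanishes, and $k_a=0$. By the symmetries, $k_b=k_p=k_q=0$ as well. So $G$ is a generalized bull.

\paragraph{Step 5 (both families give equality).}
Let $G$ belong to one of the families. Then $G$ has an edge $ab$ such that every vertex has a neighbor in $\{a,b\}$. So $f^TLf\ge\|f\|^2$ whenever $f_a=f_b=0$, and hence $\mu_3(G)\ge1$ (compare \cite{BEHK,BP}). The same holds for $\bar G$. Thus an eigenvalue of $L$ in $(0,1)$ must be $\mu$, and one in $(n-1,n)$ must be $n-\bar\mu$.

For a generalized bull on the path $p\,a\,b\,q$, consider the vectors supported on this path with $f_p=-f_q$ and $f_a=-f_b$. On them $L$ acts as $\left(\begin{smallmatrix}1&-1\\-1&n-1\end{smallmatrix}\right)$, whose eigenvalues are $\tau_n$ and $n-\tau_n$. So $\mu=\bar\mu=\tau_n$, $\alpha=\beta=1$ and $\Gamma=0$.

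Up to complementation, a thick-stemmed dandelion has classes of sizes $m-r,r,1,1$, in this order, with $1\le r\le m-1$. On the vectors that are constant on the classes, $L$ has characteristic polynomial $z\chi(z)$, where
\[
\chi(z)=z(z-2)(z-n+1)-r(z^2-nz+n).
\]
The signs of $\chi$ at $0,1,n-1,n$ are $-,+,-,+$. So $\mu,\bar\mu<1$ and $\chi(\mu)=\chi(n-\bar\mu)=0$. These two equations can be written as
\[
r+\xi=\frac{m+2\xi}{1+\alpha},\qquad m-r+\eta=\frac{m+2\eta}{1+\beta}.
\]
Adding them and using \eqref{eq:id}, we get $\Gamma=0$. \qed

\paragraph{Remark.} Let $\mu,\bar\mu<1$. Theorem \ref{thm:main} gives $\min\{\alpha,\beta\}\le1$, which is the bound $\max\{\mu,\bar\mu\}\ge\tau_n$ of \cite{BP}. Since $m\ge2$, it also gives
\begin{equation}\label{eq:weak}
1\ge(\xi-\eta)^2+\xi\eta(2+\xi)(2+\eta)=(\xi+\eta+\xi\eta)^2 .
\end{equation}
In particular $\mu+\bar\mu>1$, which recovers the Laplacian spread inequality.

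\subsection{Weighted graphs and their complements}

A \emph{weighted graph} $w$ assigns a number $w_{ij}\in[0,1]$ to each pair of vertices. Its Laplacian is the symmetric matrix defined by $f^TL(w)f=\sum_{i<j}w_{ij}(f_i-f_j)^2$, and its complement is $1-w$. As before, $\mu(1-w)=n-\mu_n(w)$.

\begin{theorem}\label{thm:weighted}
For $n\ge3$, the set of pairs $(\mu(w),\mu(1-w))$ of weighted graphs on $n$ vertices is
\[
\Big\{(u,v):\ u,v\ge0,\quad u+v\le n,\quad u+v-\frac{2uv}{n}\ge1\Big\}.
\]
\end{theorem}

\begin{proof}
Let $T$ be the triangle $u,v\ge0$, $u+v\le n$. It contains every attainable pair. Put $\Psi(u,v)=u(n-v)+v(n-u)$, so that the last condition is $\Psi\ge n$. On $[0,1]^2$, the function $\Psi$ is strictly increasing in each variable.

We first claim that $\Psi(u,v)\ge n$ whenever $(u,v)\in T$, $u\ge\mu(H)$ and $v\ge\mu(\bar H)$ for some simple graph $H$ of order $n$. Suppose that $v\ge1$. Then $\Psi(\cdot,v)$ is affine on $[0,n-v]$, and its end values $nv$ and $(n-v)^2+v^2$ are at least $n$. The case $u\ge1$ is symmetric. If $u,v<1$, put $\xi=1-\mu(H)$ and $\eta=1-\mu(\bar H)$. Then $n\ge4$, and \eqref{eq:weak} gives
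\[
\Psi(u,v)-n\ge\Psi(\mu(H),\mu(\bar H))-n=(n-2)(1-\xi-\eta)-2\xi\eta\ge0 .
\]

Now let $w$ be a weighted graph. Let $U$ be an $n\times2$ matrix whose columns are orthonormal eigenvectors of $L(w)$ for $\mu_2(w)$ and $\mu_n(w)$, each with sum zero. For any weighted graph $w'$, define
\[
\Theta(w')=\det\big(U^TL(w')U\big)+\det\big(nI_2-U^TL(w')U\big).
\]
Then $\Theta(w)=\Psi(\mu(w),\mu(1-w))$. Changing one weight adds a multiple of a fixed rank one matrix to $L(w')$. So $\Theta$ is affine in each weight separately. Rounding the weights one at a time, we find a simple graph $H$ with $\Theta(H)\le\Theta(w)$. Write the eigenvalues of $U^TL(H)U$ as $u\le n-v$. They lie in $[\mu_2(H),\mu_n(H)]$, so the claim applies, and
\[
\Theta(w)\ge\Theta(H)=\Psi(u,v)\ge n .
\]

For the converse, let $w_r$ be the star on $n$ vertices in which one edge has weight $r\in[0,1]$ and the other edges have weight $1$. Its eigenvalues are $0$, the eigenvalue $1$ with multiplicity $n-3$, and the roots of $z^2-(n-1+2r)z+nr$. This quadratic is nonpositive at $1$ and at $n-1$. So its roots are $\mu_2$ and $\mu_n$, and the pair of $w_r$ lies in $[0,1]^2$. This pair satisfies $\Psi=nr+n(1-r)=n$, and it moves continuously from $(0,1)$ to $(1,0)$.

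Let $(u,v)\in T$ with $\Psi(u,v)\ge n$. The ray from the origin through $(u,v)$ contains the pair of some $w_r$, and also a point $(cn,(1-c)n)$ with $c\in[0,1]$. By the monotonicity of $\Psi$, the point $(u,v)$ lies on the segment between these two. The Laplacian of the constant weight $c$ acts as $cnI$ on vectors with sum zero. So the weighted graphs $(1-\theta)w_r+\theta c$, for $0\le\theta\le1$, realize the whole segment.
\end{proof}

\subsection{Algebraic connectivity and eccentricity}

Lemma \ref{lem:local} also settles Conjecture 1 of \cite{BEHK}. In the notation below, Afshari \cite{Af} had proved the weaker bound $\mu\ge1-2r/n$.

\begin{theorem}\label{thm:ecc}
Let $r$ be half the number of vertices of $G$ with eccentricity at least $3$. Then
\[
\mu(G)\ge\frac{n-r+1-\sqrt{(n-r+1)^2-4(n-2r)}}{2}.
\]
\end{theorem}

\begin{proof}
The right side is the smaller root of $h(z)=(1-z)(n-z)-r(2-z)$, and $h(1)\le0$. So we may assume that $\mu<1$, and it suffices to show that $h(\mu)\le0$. Let $\xi=1-\mu$, and let $x_p=P$ and $x_q=-Q$ be the extreme entries of a Fiedler vector. Lemma \ref{lem:local}(b), applied to $\pm x$, gives
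\[
\xi(n-\mu)P\le\sum_{j\in F_G(p)}(\xi P-x_j),\qquad
\xi(n-\mu)Q\le\sum_{j\in F_G(q)}(\xi Q+x_j).
\]
Put $\theta_j=(P-x_j)/(P+Q)\in[0,1]$. Then
\[
\xi P-x_j\le\theta_j(\xi P+Q),\qquad \xi Q+x_j\le(1-\theta_j)(\xi Q+P),
\]
because these inequalities are affine in $x_j$ and hold for $x_j\in\{P,-Q\}$. Therefore
\begin{align*}
2r&\ge|F_G(p)\cup F_G(q)|\ge\sum_{j\in F_G(p)}\theta_j+\sum_{j\in F_G(q)}(1-\theta_j)\\
&\ge\xi(n-\mu)\Big(\frac{P}{\xi P+Q}+\frac{Q}{\xi Q+P}\Big).
\end{align*}
By the Cauchy--Schwarz inequality, the last factor is at least
\[
\frac{(P+Q)^2}{\xi(P+Q)^2+2(1-\xi)PQ}\ge\frac{2}{1+\xi}.
\]
Thus $r(1+\xi)\ge\xi(n-\mu)$, which is $h(\mu)\le0$.
\end{proof}

As shown in \cite[Section 3.2]{BEHK}, the bound is attained for each integer $r$ with $1\le r\le n/2-1$.

\subsection{The normalized spectral gaps of a graph and its complement}

\begin{theorem}\label{thm:norm}
\begin{itemize}
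\item[(a)] The minimum of $\max\{\lambda(G),\lambda(\bar G)\}$, over the graphs of order $n$ for which $G$ and $\bar G$ are connected, is $(54^{1/4}+o(1))\,n^{-3/4}$.
\item[(b)] For all sufficiently large $n$, every graph of order $n$ satisfies
\[
\max\{\lambda(G),\lambda(\bar G)\}\ge\frac{2}{n-1}.
\]
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:dom}
If $G$ has a set $Z$ of $z$ vertices of degree $n-1$, where $1\le z\le n/3$, then $\lambda(G)\ge2z/(n+z-2)$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=\lambda(G)$ is smaller. Then $\lambda(n-1)<2z\le n-z$, and so $\lambda<1$. Let $Lx=\lambda Dx$, with $x\ne0$ and $\sum_id_ix_i=0$. For $i\in Z$ we have $(n-\lambda(n-1))x_i=x(V)$. So $x$ has a constant value $c$ on $Z$, and we may assume that $c\ge0$. Then
\[
x(V\setminus Z)=(n-z-\lambda(n-1))c\ge0 .
\]
Let $T_-=\{i:x_i<0\}$ and $T_+=V\setminus(Z\cup T_-)$. Put $n_\pm=|T_\pm|$ and $\Sigma_\pm=|x(T_\pm)|$, so that $\Sigma_+\ge\Sigma_->0$.

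Apply \eqref{eq:flux} to $x$ and $T_+$. An edge from $i\in T_+$ to $j\in T_-$ contributes $\lambda x_i$ to the left side and $x_i-x_j\ge\lambda x_i$ to the right side. Each vertex of $T_+$ lies on at most $n_++z-1$ other edges. This gives the first inequality below, and the second follows in the same way from $-x$ and $T_-$:
\[
z(\Sigma_+-n_+c)\le\lambda(n_++z-1)\Sigma_+,\qquad
z(\Sigma_-+n_-c)\le\lambda(n_-+z-1)\Sigma_- .
\]
With $z'=z-\lambda(z-1)>0$, they read
\[
\Big(\frac{z'}{n_+}-\lambda\Big)\Sigma_+\le zc\le\Big(\lambda-\frac{z'}{n_-}\Big)\Sigma_- .
\]
Since $c\ge0$, we may replace $\Sigma_-$ by $\Sigma_+$ on the right. Hence $2\lambda\ge z'/n_++z'/n_-\ge4z'/(n-z)$. This says that $\lambda\ge2z/(n+z-2)$, a contradiction.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:norm}.}
Throughout, $n$ is large. For the lower bound in (a), we may assume that $\lambda=\lambda(G)$ and $\bar\lambda=\lambda(\bar G)$ are both at most $3n^{-3/4}$.

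\paragraph{Step 1 (one eigenvector is localized).}
Let $Lx=\lambda Dx$, with $\sum_id_ix_i=0$ and $\max_i|x_i|=\max_ix_i=1$. Let $c=x(V)/n$ and $X=\sum_i(x_i-c)^2>0$. Define $y$ and $Y$ in the same way for $\bar G$. We have
\[
x^TLx=\lambda\sum_id_ix_i^2\le\lambda\sum_id_i(x_i-c)^2\le3n^{1/4}X,
\]
and similarly for $y$. As in \cite{EK}, we split the sum in Lemma \ref{lem:EK} between the edges of $G$ and $\bar G$. This gives
\[
XY\le4x^TL(G)x+4y^TL(\bar G)y\le12n^{1/4}(X+Y).
\]
By symmetry, we may assume that $X\le24n^{1/4}$.

Put $\gamma=1/\log n$, $K=n^{1/3}$ and $B=\{i:|x_i-c|>\gamma\}$. Then $|B|\le X/\gamma^2\le K$. For $i\in B$, the mean of $x$ over $N(i)$ is $(1-\lambda)x_i$, which differs from $c$ by at least $\gamma/2$. So $d_i\le4X/\gamma^2\le K$. Consequently,
\[
|c|\sum_id_i=\Big|\sum_id_i(x_i-c)\Big|\le\gamma\sum_id_i+2K^2 .
\]
As $\sum_id_i\ge n$, we get $|c|\le2\gamma$. Thus $S=\{i:x_i>3\gamma\}$ is contained in $B$.

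By \eqref{eq:flux}, every edge $ij$ with $i\in S$ and $j\notin S$ has $x_i-x_j\le\lambda K^2<\gamma$. Hence the set $Z=\{i:x_i>4\gamma\}$ and all its neighbors lie in $B$. Let $z=|Z|$, so that $1\le z\le K$.

\paragraph{Step 2 (a lower bound for $\lambda$).}
Start the random walk on $G$ at a vertex where $x=1$, and let $\tau$ be the time at which it first leaves $Z$. In a step from $i$, the expected decrease of $x$ is $\lambda x_i\le\lambda$. So $1-4\gamma\le\lambda\,\mathbb E\tau$.

Add to the induced subgraph $G[Z]$ one new vertex, joined to the vertices of $Z$ that have a neighbor outside $Z$. The resulting graph is connected, and no transition probability inside $Z$ has decreased. So $\mathbb E\tau$ is at most the expected hitting time of the new vertex. Since $\lambda\to0$, we have $z\to\infty$, and Lemma \ref{lem:BW} gives
\begin{equation}\label{eq:lam}
\lambda\ge\big(\tfrac{27}{4}-o(1)\big)z^{-3}.
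\end{equation}

\paragraph{Step 3 (a lower bound for $\bar\lambda$).}
Let $H$ be obtained from $\bar G$ by adding all edges of $G$ that meet $Z$. The vertices of $Z$ have degree $n-1$ in $H$. The ends $i,j$ of an added edge lie in $B$, so they have at least $n-2K$ common neighbors in $\bar G$. Therefore, for every $f\in\R^V$,
\[
(n-2K)(f_i-f_j)^2\le2\sum_{v:\,iv\in E(\bar G)}(f_i-f_v)^2+2\sum_{v:\,jv\in E(\bar G)}(f_j-f_v)^2 .
\]
Each vertex lies on at most $K$ added edges. Summing over these edges gives
\[
f^TL(H)f\le\Big(1+\frac{4K}{n-2K}\Big)f^TL(\bar G)f .
\]
The degrees of $H$ are at least those of $\bar G$. So \eqref{eq:var} and Lemma \ref{lem:dom} give
\[
\bar\lambda\ge(1-o(1))\lambda(H)\ge(2-o(1))\,z/n .
\]
Together with \eqref{eq:lam}, this yields $\lambda\bar\lambda^{\,3}\ge(54-o(1))n^{-3}$. The lower bound in (a) follows.

\paragraph{Step 4 (the upper bound).}
Examples of order $n^{-3/4}$ are due to Kim and Madras \cite{KM}; we need to keep track of the constant. Let $k=\lfloor(n/24)^{1/4}\rfloor$. Take a clique of order $2k$ and a complete bipartite graph of order $n-3k$ whose sides differ in size by at most one. Let $G$ be obtained by connecting them by a path with $k$ inner vertices. Both $G$ and $\bar G$ are connected.

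In \eqref{eq:var} for $G$, take $f=1$ on the clique, $f=0$ on the bipartite graph, and $f$ linear along the path. The numerator is $1/(k+1)$, and the denominator is at least $(4-o(1))k^2$. For $\bar G$, take $f=\pm1$ on the two sides and $f=0$ elsewhere. The numerator is at most $3kn$, and the denominator is at least $(\frac12-o(1))n^2$. So
\[
\lambda(G)\le\frac{1+o(1)}{4k^3},\qquad \lambda(\bar G)\le(6+o(1))\frac kn .
\]
Both bounds are $(54^{1/4}+o(1))n^{-3/4}$, which completes the proof of (a).

\paragraph{Step 5 (part (b)).}
By (a) and symmetry, we may assume that $\bar G$ is disconnected. Then $G$ has a spanning subgraph $K_{r,n-r}$ with $1\le r\le n/2$. If $r=1$, apply Lemma \ref{lem:dom} with $z=1$. If $r\ge2$, then $\mu(G)\ge\mu(K_{r,n-r})=r\ge2$, and \eqref{eq:var} gives $\lambda(G)\ge\mu(G)/(n-1)\ge2/(n-1)$. \qed

\paragraph{Remark.} The bound in (b) is attained for odd $n$. Let $G$ be the join of a single vertex with two disjoint cliques of order $(n-1)/2$. Then $\bar G$ is disconnected, and the vector equal to $\pm1$ on the cliques and to $0$ at the remaining vertex satisfies $Lx=\frac{2}{n-1}Dx$.

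\end{document}
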